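\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OO}{\mathcal{O}(\mathfrak{p},\Lambda)}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ttA}{\mathtt{A}}
\newcommand{\ttC}{\mathtt{C}}
\newcommand{\ttq}{\mathtt{q}}
\newcommand{\uH}{\underline{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\reg}{\operatorname{reg}}

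\begin{document}
\title{Tilting coresolutions of standard modules in the singular blocks of the category $\OO$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mazorchuk proved that standard modules in the regular blocks of $\OO$ have linear tilting coresolutions, and conjectured the same for the singular blocks. We extend his theorem to all blocks by bounding the deviation from linearity, from above and from below, in terms of Lusztig's $\ba$-function. The bounds meet in every block. We also find all blocks for which the conjecture holds. Besides the known and the trivial cases there is exactly one family, in type $A$. The upper bound and a classification of the linear cases are proved for two-sided singular Rouquier complexes of an arbitrary Coxeter group.
\end{abstract}

\section{Introduction and preliminaries}\label{s1}

Consider the BGG category $\cO$ of a semi-simple complex Lie algebra $\fg$. Let $(\W,S)$ be the Weyl group, with length function $\ell$, Bruhat order $\leq$, identity $e$ and longest element $w_0$. Two subsets $I,J\subset S$ generate parabolic subgroups $\bfH=\W_I$ and $\bfG=\W_J$, with longest elements $w_I$ and $w_J$. Our notation is adapted from \cite{Ma1}:
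\begin{itemize}
\item $\ttA$ and $\ttA_{\bfG}$ are the basic algebras, with their Koszul gradings, of the principal block of $\cO$ and of an integral block with stabilizer $\bfG$; the shift $\langle 1\rangle$ lowers all degrees by one;
\item $D=D(I,J)$ is the set of double cosets $\W_I\backslash\W/\W_J$; for $p\in D$ the shortest and the longest elements of $p$ are $p_-$ and $p_+$, and $n_p=\ell(p_+)-\ell(p_-)$;
\item $\ttC=\ttC_{\bfG}^{\bfH}=\ttq\ttA_{\bfG}\ttq$, where $\ttq$ is the sum of the primitive idempotents indexed by the elements $p_+$, $p\in D$;
\item $P_{\ttC}(p)$, $\Delta_{\ttC}(p)$ and $T_{\ttC}(p)$ are the indecomposable projective, standard and tilting $\ttC$-modules. The first two are generated in degree $0$, and the inclusion $\Delta_{\ttC}(p)\subset T_{\ttC}(p)$ has degree $0$.
\end{itemize}
The algebra $\ttC$ is properly stratified. It describes a block of the category $\OO$ of \cite{FKM}, and this block is regular if $\bfG=\{e\}$. A projective resolution or a tilting coresolution is {\em linear} if all summands in position $i$ are shifted by $\langle i\rangle$.

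Linear tilting coresolutions of standard modules are the basis of the algebraic approach of \cite{Ma1} to the Koszul duality theorems of \cite{BGS,Ba}. They are constructed for $\bfH=\{e\}$ in \cite[Section~4]{Ma1} and for $\bfG=\{e\}$ in \cite[Theorem~8.1]{Ma1}. After the latter theorem Mazorchuk conjectures that they exist for all $\bfG$ and $\bfH$. Later work moved to arbitrary Coxeter groups, where the role of these coresolutions is played by Rouquier complexes, see \cite{LW}. Linearity was proved by Elias and Williamson \cite{EW} for ordinary Rouquier complexes, by Patimo \cite{Pa} for singular ones, and by Gan, Xie and Zhou \cite{GXZ} for the complexes attached to hybrid bases. These results allow a parabolic subgroup on one side only, and we know of no earlier answer in the two-sided case.

Our first result, Theorem~\ref{t61}, holds for all $\bfG$ and $\bfH$. Write the minimal tilting coresolution of $\Delta_{\ttC}(p)$ in terms of the self-dual graded lifts of tilting modules, so that it starts with an unshifted one. If a shift $\langle j\rangle$ occurs in position $i$, then $j\geq i$, and the largest value $\delta(p)$ of $j-i$ satisfies
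\begin{displaymath}
n_p-\ba(p_+)\ \leq\ \delta(p)\ \leq\ n_p-\min_{q\leq p}\ba(q_+),
\end{displaymath}
where $\ba$ is Lusztig's function. The upper bound is zero if $\bfG$ or $\bfH$ is trivial, so this contains both results of \cite{Ma1} mentioned above. The two bounds agree whenever $\ba(p_+)$ is minimal in the block.

Our second result, Theorem~\ref{t62}, settles the conjecture. Let $\fg$ be simple and let $\bfG$ and $\bfH$ be different from $\{e\}$ and $\W$. Then all standard modules have linear tilting coresolutions if and only if $\fg=\mathfrak{sl}_n$, the sets $I$ and $J$ are segments starting at opposite ends of the Dynkin diagram, and one of them omits only one vertex. We also classify the blocks with linear projective resolutions of standard modules, and those for which $\delta$ vanishes. Every simple $\fg$ of rank at least three has a counterexample which survives every change of graded lifts.

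In Section~\ref{s2} we attach a complex of Soergel bimodules to each double coset of a Coxeter group. The bounds are proved in Section~\ref{s3}. Section~\ref{s4} studies two conditions on the poset $D$ which are necessary for linearity, and Section~\ref{s5} completes the classification. In Section~\ref{s6} we return to $\OO$. The main prerequisites are:
\begin{itemize}
\item Soergel's conjecture, proved in \cite{EW};
\item the orthogonality of standard and costandard Rouquier complexes, proved in \cite{LW}.
\end{itemize}

\section{Rouquier complexes for double cosets}\label{s2}

In Sections~\ref{s2}--\ref{s5} the pair $(\W,S)$ is any Coxeter system with $S$ finite, and $\W_I$, $\W_J$ are finite. We identify $S$ with the Coxeter graph. For finite $\W$ we put $I^*=w_0Iw_0$.

\subsection{Complexes of Soergel bimodules}

The Hecke algebra has the standard basis $H_w$, with $H_s^2=1+(v^{-1}-v)H_s$, and the Kazhdan-Lusztig basis $\uH_w=\sum_{y\leq w}h_{y,w}H_y$, with $\uH_s=H_s+v$. The polynomial $h_{y,w}$ is monic of degree $\ell(w)-\ell(y)$. The number $\ba(z)$ is the largest degree of the coefficient of $\uH_z$ in a product $\uH_u\uH_{u'}$. These coefficients are invariant under $v\mapsto v^{-1}$. Put $\uH_I=\uH_{w_I}$ and $[I]=\sum_{u\in\W_I}v^{2\ell(u)-\ell(w_I)}$. If $z$ is longest in $\W_Iz$, then $\uH_I\uH_z=[I]\uH_z$, and thus $\ba(z)\geq\ell(w_I)$. The same holds on the right.

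Let $\cK$ be the bounded homotopy category of Soergel bimodules over the real polynomial ring $R$ of \cite{EW}. We write the tensor product as juxtaposition, and a Laurent polynomial in front of an object denotes the corresponding sum of shifts. We use the following facts.
\begin{enumerate}[(S1)]
\item (\cite{So2,EW}) The indecomposable bimodule $B_w(j)$ has class $v^j\uH_w$. Every non-zero non-invertible map $B_y\to B_w(j)$ has $j>0$. If $v^j$ occurs in $h_{e,w}$, then $\Hom(R,B_w(j))\neq 0$. The bimodules $B_w$ and $B_{w^{-1}}$ are biadjoint, and there is a monoidal duality $\DD$ with $\DD(B_w(j))\cong B_w(-j)$.
\item (\cite[Section~6]{EW}) The Rouquier complexes $F_w$ satisfy $F_s=(B_s\to R(1))$, and $F_xF_y\cong F_{xy}$ if the lengths add. The complex $F_w$ has $B_w$ in position $0$, and its other summands lie in positive positions and are indexed by elements $y<w$. The complex $E_w=\DD F_w$ is inverse to $F_{w^{-1}}$. If $sw<w$, then $F_sB_w\cong B_w(-1)$, and similarly on the right.
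\item (\cite[Theorem~1.1]{LW}) The $R$-module $\bigoplus_j\Hom(F_x,E_y(j)[m])$ is isomorphic to $R$ if $x=y$ and $m=0$, and is zero otherwise.
\end{enumerate}

Put $B_I=B_{w_I}$. The category $\cK$ is Krull-Schmidt, and each $X\in\cK$ is represented by a unique minimal complex. A {\em term} of $X$ is a summand $B_w(j)$ of this complex in some position $i$. Its {\em level} is $j-i$. Let $\reg X$ be the largest level of a term of $X$, and call $X$ {\em linear} if all levels are zero. The complexes $F_sB_w$ and $B_wF_s$ are linear or isomorphic to $B_w(-1)$. Hence, as in \cite[Lemma~6.6]{EW},
\begin{equation}\label{e1}
\reg(F_xXF_y)\leq\reg X\qquad\text{for all }x,y\in\W.
\end{equation}
Define
\begin{displaymath}
\Hom^m(Y,X)=\bigoplus_{j-i=m}\Hom(Y(j)[-i],X),
\end{displaymath}
and let $\ep(Y,X)$ be the supremum of all $m$ for which this space is non-zero. Note that $\ep(Y,X)=\ep(\DD X,\DD Y)$.

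\begin{lemma}\label{l21}
If all terms of $Y$ have level at least $m$, then $\ep(Y,X)\leq\reg X-m$. If $X\neq0$, then $\ep(B_y,X)=\reg X$ for some $y$ which indexes a term of $X$ of level $\reg X$.
\end{lemma}

\begin{proof}
The first claim follows from (S1). For the second, among the terms of level $\reg X$ choose one in the largest position. By (S1) the differential vanishes on it. Its inclusion is therefore a chain map, which is not null-homotopic by minimality.
\end{proof}

\subsection{The complexes $F_p$}

We recall some facts on double cosets, see \cite[Section~2]{Wi} and \cite{HS}. Each $p\in D$ is the Bruhat interval $[p_-,p_+]$. The conditions $q_-\leq p_-$ and $q_+\leq p_+$ are equivalent and define the order on $D$, and the projection $\W\to D$ preserves order. The sets $\overline{p}=\{z:z\leq p_+\}$ and $\partial p=\overline{p}\setminus p$ are lower sets and unions of double cosets. Put $K_p=I\cap p_-Jp_-^{-1}$ and $k_p=\ell(w_{K_p})$. For $w\in p$ the group $\W_I\cap w\W_Jw^{-1}$ is conjugate to $\W_{K_p}$, and
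\begin{equation}\label{e2}
n_p=\ell(w_I)+\ell(w_J)-k_p.
\end{equation}
The elements $H_p=\sum_{z\in p}v^{\ell(p_+)-\ell(z)}H_z$ satisfy
\begin{equation}\label{e3}
\uH_IH_{p_-}\uH_J=[K_p]H_p,\qquad \uH_{p_+}=\sum_{q\leq p}h_{q_+,p_+}H_q.
\end{equation}

The next construction is an instance of recollement, compare \cite{ARV}. For $Z\subset\W$ let $\cK(Z)$ be the triangulated subcategory generated by all $F_z(j)$ with $z\in Z$. If $Z$ is a lower set, it is also generated by the $B_z(j)$, and by the $E_z(j)$. So by (S3) there are no non-zero maps from $\cK(p)$ to $\cK(\partial p)$. Consequently each $X\in\cK(\overline{p})$ lies in a unique triangle
\begin{equation}\label{e4}
\pi_pX\to X\to N\to,\qquad \pi_pX\in\cK(p),\quad N\in\cK(\partial p).
\end{equation}
We define $F_p=\pi_pB_{p_+}$ and $E_p=\DD F_p$. These depend only on the subset $p$ of $\W$. By (S2) we have $\pi_pB_{p_-}\cong F_{p_-}$, and in particular $F_{\{w\}}\cong F_w$.

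If $sz>z$, then (S2) gives a triangle and an isomorphism
\begin{equation}\label{e5}
F_{sz}\to B_sF_z\to F_z(1)\to,\qquad B_sF_{sz}\cong B_sF_z(-1).
\end{equation}
Hence $\cK(p)$ and $\cK(\partial p)$ are stable under left multiplication by $B_s$ and $F_s$ for $s\in I$, and therefore by all of $\cK(\W_I)$. The same holds on the right for $J$. Thus $\pi_p$ commutes with these multiplications.

\begin{lemma}\label{l22}
For $w\in p$ the complex $\pi_pB_w$ has the term $B_w$ in position $0$. Its other terms are indexed by elements of $\partial p$, lie in positive positions, and have non-negative levels.
\end{lemma}

\begin{proof}
Take $X=B_w$ and $N$ minimal in \eqref{e4}. The shifted cone of $B_w\to N$ is then the minimal complex of $\pi_pB_w$. If a term coming from $N$ received the zero map from the preceding position, the projection onto it would be a non-zero map from $\cK(p)$ to $\cK(\partial p)$. So every such term is reached from $B_w$ by a chain of non-zero components of the differential. By (S1), levels do not decrease along this chain.
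\end{proof}

For $X=B_{p_+}$ all terms of $N$ in \eqref{e4} thus have level at least $1$. Lemma~\ref{l21} now gives, for every $Y\in\cK$, an injection
\begin{equation}\label{e6}
\Hom^m(B_{p_+},Y)\hookrightarrow\Hom^m(F_p,Y)\qquad\text{if }m\geq\reg Y.
\end{equation}

\begin{proposition}\label{p21}
\begin{enumerate}[(i)]
\item We have $B_IF_{p_-}B_J\cong[K_p]F_p$. In particular, $F_p$ has class $H_p$, and its terms are indexed by elements $q_+$ with $q\leq p$.
\item If $p$ covers $q$, then all terms of $F_p$ indexed by $q_+$ lie in position $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{e3}, $\uH_I\uH_{p_-}\uH_J$ is congruent to $[K_p]\uH_{p_+}$ modulo the span of the $\uH_z$, $z\in\partial p$. Decomposing $B_IB_{p_-}B_J$ accordingly and applying $\pi_p$, we get the isomorphism in (i). The summands of any $B_IB_zB_J$ are indexed by longest double coset representatives, which gives the rest of (i).

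For (ii) put $\cE^m(X)=\bigoplus_j\Hom(X,E_{q_+}(j)[m])$. By \eqref{e5}, a product of bimodules $B_s$ is an iterated extension of complexes $F_z(j)$. So by (S3), for each Soergel bimodule $B$ the $R$-module $\cE^0(B)$ is graded free, and $\cE^m(B)=0$ for $m\neq0$. Moreover, $\cE^0(B_{q_+})\cong R$, and $\cE^0(B_z)=0$ unless $z\geq q_+$.

Consider \eqref{e4} for $X=B_{p_+}$. As $q_+$ is maximal in $\partial p$, the modules $\cE^m(N)$ form the homology of a minimal complex of graded free $R$-modules, with one generator for each term of $N$ indexed by $q_+$. All $\cE^m(F_p)$ vanish, so this homology is the free module $\cE^0(B_{p_+})$ in position $0$. By minimality the complex itself is concentrated in position $0$. This proves (ii).
\end{proof}

The linearity statement in part (ii) below is due to \cite[Proposition~2.2]{GXZ}. We include a short proof.

\begin{corollary}\label{c21}
\begin{enumerate}[(i)]
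\item If $\W_Iu=u\W_{I'}$ and $u$ is shortest in this coset, then $B_IF_u\cong F_uB_{I'}$ and $B_IE_u\cong E_uB_{I'}$.
\item If $u$ is shortest in $\W_Iu$ and $y,w\in\W_I$, then $h_{yu,wu}=h_{y,w}$, and $B_wF_u$ and $B_wE_u$ are linear.
\item If $\W$ is finite, then $w_0p\in D(I^*,J)$ satisfies $F_{w_0p}\cong F_{w_0}E_p(n_p)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) and (ii) let $p=\W_Iu$. In (i), both $B_IF_u$ and $F_uB_{I'}$ are isomorphic to $F_p$. In (ii), $\uH_w\uH_u$ is bar-invariant and is congruent to $\sum_yh_{y,w}H_{yu}$ modulo the span of the $H_z$, $z\in\partial p$. Hence it is congruent to $\uH_{wu}$. This gives the equality of polynomials and $B_wF_u\cong\pi_pB_{wu}$, which is linear by Lemma~\ref{l22} and \eqref{e1}. The claims about $E_u$ follow by duality.

For (iii), part (i) with $u=w_0w_I$ and (S2) give $F_{w_0}B_I\cong B_{I^*}F_{w_0}$. Also $F_{w_0}E_x\cong F_{w_0x}$ for all $x$. Since $w_0p_-=(w_0p)_+$, we obtain
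\begin{displaymath}
[K_p]F_{w_0}E_p\cong B_{I^*}F_{w_0p_-}B_J\cong B_{I^*}F_{(w_0p)_-}B_J(-n_p)\cong[K_{w_0p}]F_{w_0p}(-n_p).
\end{displaymath}
The sets $K_p$ and $K_{w_0p}$ generate conjugate subgroups, so the two polynomials agree. They can be cancelled by the Krull-Schmidt property.
\end{proof}

\section{Deviation from linearity and the $\ba$-function}\label{s3}

This section is devoted to the following estimates.

\begin{theorem}\label{t31}
For $p\in D$ put $r(p)=n_p-\min_{q\leq p}\ba(q_+)$.
\begin{enumerate}[(i)]
\item The levels of all terms of $F_p$ lie between $0$ and $r(p)$.
\item If $\W$ is finite, then $n_p-\ba(p_+)\leq\reg F_{w_0p}\leq r(p)$.
\end{enumerate}
\end{theorem}

Since $\ba(q_+)\geq\max(\ell(w_I),\ell(w_J))$, formula \eqref{e2} shows that
\begin{equation}\label{e7}
r(p)\leq\min(\ell(w_I),\ell(w_J))-k_p.
\end{equation}
So if $I$ or $J$ is empty, we recover the linearity theorems of \cite{EW,Pa}. The proof rests on two lemmas.

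\begin{lemma}\label{l31}
For all $x,z\in\W$ we have $\ep(B_z,F_x)\leq-\ba(z)$.
\end{lemma}

\begin{proof}
Let $B_z(-m)$ be a summand of $B_uB_{u'}$. Adjunction, Lemma~\ref{l21} and \eqref{e1} give
\begin{displaymath}
\ep(B_z,F_x)+m\leq\ep(B_uB_{u'},F_x)=\ep(B_{u'},B_{u^{-1}}F_x)\leq0.\qedhere
\end{displaymath}
\end{proof}

For finite $\W$ we need two facts from \cite[Chapters~14 and~15]{Lu}.
\begin{enumerate}[(L1)]
\item If $\uH_y$ occurs in $\uH_u\uH_z\uH_{u'}$, then $\ba(y)\geq\ba(z)$. Also $\ba(w_L)=\ell(w_L)$ for all $L\subset S$.
\item For each $z$ there is a (Duflo) involution $d$ with $\ba(d)=\ba(z)$ such that $v^{\ba(z)}$ occurs both in $h_{e,d}$ and in the coefficient of $\uH_d$ in $\uH_z\uH_{z^{-1}}$.
\end{enumerate}
The link between the half twist $F_{w_0}$ and the $\ba$-function is not new. For results closely related to the next lemma see \cite{Ma2,KMM,EH}.

\begin{lemma}\label{l32}
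If $\W$ is finite, then $\reg(F_{w_0}B_z)=-\ba(z)$ for all $z\in\W$.
\end{lemma}

\begin{proof}
As $\DD F_{w_0}$ is inverse to $F_{w_0}$, all $X,Y\in\cK$ satisfy
\begin{equation}\label{e8}
\ep(Y,F_{w_0}X)=\ep(\DD X,F_{w_0}\DD Y).
\end{equation}
By Lemma~\ref{l21} and \eqref{e6} there is $y$ such that
\begin{displaymath}
\reg(F_{w_0}B_z)\leq\ep(F_y,F_{w_0}B_z)=\ep(B_z,F_{w_0y}).
\end{displaymath}
Lemma~\ref{l31} now gives $\reg(F_{w_0}B_z)\leq-\ba(z)$ for all $z$.

Put $a=\ba(z)$ and take $d$ as in (L2). There is a non-zero map $R(-a)\to B_d$, so $\ep(F_{w_0},F_{w_0}B_d)\geq-a$. By Lemmas~\ref{l21} and~\ref{l22} and the upper bound, $\reg(F_{w_0}B_d)=-a$. Choose $y$ as in Lemma~\ref{l21} for $F_{w_0}B_d$. By \eqref{e8}, $-a=\ep(B_d,F_{w_0}B_y)\leq-\ba(y)$, that is, $\ba(y)\leq a$.

The complex $F_{w_0}B_zB_{z^{-1}}$ has the summand $F_{w_0}B_d(a)$, and hence has a term of level $0$ indexed by $y$. So $F_{w_0}B_z$ has a term, indexed by some $y'$ and of some level $m$, such that $B_y(-m)$ is a summand of $B_{y'}B_{z^{-1}}$. Then $-m\leq\ba(y)\leq a$, which is the lower bound.
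\end{proof}

\begin{proof}[Proof of Theorem~\ref{t31}]
The levels are non-negative by Lemma~\ref{l22}. By Proposition~\ref{p21}(i) and Lemma~\ref{l21} there is $q\leq p$ such that
\begin{displaymath}
\reg F_p+k_p=\ep(B_{q_+},B_IF_{p_-}B_J)=\ep([I][J]B_{q_+},F_{p_-}).
\end{displaymath}
By Lemma~\ref{l31} this is at most $\ell(w_I)+\ell(w_J)-\ba(q_+)$. Together with \eqref{e2} this proves (i).

In view of Corollary~\ref{c21}(iii), for (ii) we have to estimate $\reg(F_{w_0}E_p)$. The terms of $E_p$ have non-positive levels and are indexed by elements $q_+$ with $q\leq p$. So the upper bound follows from Lemma~\ref{l32}.

For the lower bound put $a=\ba(p_+)$ and choose $y$ as in Lemma~\ref{l21} for $F_{w_0}B_{p_+}$. Then $\ep(B_{p_+},F_{w_0}B_y)=-a$ by Lemma~\ref{l32} and \eqref{e8}. By (L1) we have $\ba(y)\geq a$, so $\reg(F_{w_0}B_y)\leq-a$. Hence \eqref{e6} applies and yields
\begin{displaymath}
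-a\leq\ep(F_p,F_{w_0}B_y)=\ep(B_y,F_{w_0}E_p)\leq\reg(F_{w_0}E_p).\qedhere
\end{displaymath}
\end{proof}

\section{Length functions on the poset of double cosets}\label{s4}

Let $\mu$ be the M\"obius function of $D$. Call a function $\rho:D\to\Z$ {\em admissible} if
\begin{itemize}
\item $\rho(p)=\rho(q)+1$ whenever $p$ covers $q$;
\item $(-1)^{\rho(p)-\rho(q)}\mu(q,p)\geq0$ whenever $q\leq p$.
\end{itemize}
We are interested in the functions $\ell_{\pm}(p)=\ell(p_{\pm})$.

Call the triple $(S,I,J)$ {\em proper} if $S$ is connected and both $I$ and $J$ are different from $\varnothing$ and $S$. In type $A_{n-1}$, with the usual numbering, a subset is {\em initial} if it has the form $\{s_1,\dots,s_i\}$, and {\em final} if it has the form $\{s_i,\dots,s_{n-1}\}$. A proper triple of type $A$ is {\em parallel} if $I$ and $J$ are both initial or both final. It is {\em opposite} if one of them is initial and the other is final.

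\begin{theorem}\label{t41}
Let $(S,I,J)$ be proper.
\begin{enumerate}[(i)]
\item If $\W$ is finite and $\ell_-$ is admissible, then the triple is parallel.
\item If $\ell_+$ is admissible, then the triple is opposite.
\end{enumerate}
In both cases, in particular, $\W$ is a symmetric group.
\end{theorem}

We begin with three observations.
\begin{enumerate}[(R1)]
\item Both $\ell_+$ and $\ell_-$ are strictly increasing. So, by \eqref{e2}, the function $k:p\mapsto k_p$ is weakly increasing if $\ell_+$ is admissible, and weakly decreasing if $\ell_-$ is admissible.
\item For $L\subset S$, the shortest representatives which lie in $\W_L$ form a lower set of $D$. So the admissibility of $\ell_-$ passes to $(L,I\cap L,J\cap L)$.
\item Inversion allows us to exchange $I$ and $J$. For finite $\W$ the map $p\mapsto w_0p$ reverses the order. It shows that $\ell_+$ is admissible for $(I,J)$ if and only if $\ell_-$ is admissible for $(I^*,J)$.
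\end{enumerate}

\begin{lemma}\label{l41}
If $(S,I,J)$ is proper and $\ell_-$ is admissible, then $k$ is not constant.
\end{lemma}

\begin{proof}
Suppose first that $I\cap J=\varnothing$ and that $k$ is constant. Then $k=0$, so no element of $I$ is conjugate to an element of $J$. Take a shortest path $s_0,\dots,s_m$ from $I$ to $J$. By (R2) we may assume that $S$ is this path, $I=\{s_0\}$ and $J=\{s_m\}$. Then all double cosets have four elements and $\ell_+=\ell_-+2$. Put
\begin{displaymath}
x=(s_1s_0)(s_2s_1)\cdots(s_ms_{m-1}),\qquad y=s_0s_1\cdots s_m.
\end{displaymath}
In the word for $x$, the two occurrences of $s_i$, $0<i<m$, are separated by both $s_{i-1}$ and $s_{i+1}$. So the only braid moves which ever apply are commutations. The word is therefore reduced, $s_0$ is not a left descent of $x$, and $s_m$ is not a right descent. Thus $x=p_-$ and $y=q_+$ for some $p,q\in D$. The unique reduced word of $y$ is a subword of the words for $s_0x$ and $xs_m$, but not of the word for $x$. Every non-trivial Bruhat interval has equally many elements of even and of odd length \cite[Section~2.7]{BB}. M\"obius inversion therefore gives
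\begin{displaymath}
\mu(q,p)=\sum_{z\in p,\ z\geq q_+}(-1)^{\ell(z)-\ell(q_+)}=(1-2)(-1)^{\ell(p_+)-\ell(q_+)}.
\end{displaymath}
This contradicts admissibility.

Now let $Z$ be a connected component of $I\cup J$ which meets $I\cap J$. Suppose that $Z$ meets both $I\setminus J$ and $J\setminus I$, and take a shortest path $s_0,\dots,s_m$ in $Z$ from the first set to the second. Its inner vertices lie in $I\cap J$. Then $s_m\cdots s_0$ is a shortest representative, while no non-empty proper subword is one. So its double coset covers that of $e$, although its length is at least two. This is impossible.

We may thus assume that $Z\subset J$, and so $Z\neq S$. Take a shortest path $s_0,\dots,s_m$ from $Z\cap I$ to $S\setminus Z$. None of $s_1,\dots,s_m$ lies in $I$, and $s_m\notin J$. Hence $x=s_1\cdots s_m$ is the shortest element of its double coset $p$. If $sx=xt$ with $s\in I$ and $t\in J$, then $s=t$, because $s$ does not occur in $x$. So $K_p\subset I\cap J$. As $s_0$ does not commute with $x$, the inclusion is strict. Thus $k_p$ is smaller than the value of $k$ on the double coset of $e$.
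\end{proof}

\begin{proof}[Proof of Theorem~\ref{t41}]
We start with (i). If $I^*=I$ or $J^*=J$, then $\ell_+$ is admissible too by (R3). Then $k$ is constant by (R1), contrary to Lemma~\ref{l41}. Hence $I^*\neq I$ and $J^*\neq J$. This leaves the types $A$, $I_2(m)$ and $D_m$ with odd $m\geq5$, and $E_6$.

{\em Type $A_{n-1}$.} Let $\alpha$ and $\beta$ be the compositions of $n$ given by $I$ and $J$. Each has at least two parts, and each has a part larger than one. Double cosets correspond to matrices $(m_{ij})$ of non-negative integers with row sums $\alpha$ and column sums $\beta$. The order is the reverse of the entrywise order on the north-west corner sums, see \cite{HS}, and $\ell_-=\sum_{i<i',\,j>j'}m_{ij}m_{i'j'}$.

Consider a $2\times2$ block of adjacent cells with anti-diagonal entries $b,c\geq1$. Subtract one from these entries and add one to both diagonal entries. Exactly one corner sum changes, and it grows by one, so the old matrix covers the new one. The function $\ell_-$ drops by $b+c-1$. Thus admissibility forces $b=c=1$.

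Let $\alpha_i,\beta_j\geq2$. Unless $(i,j)$ is the north-west or the south-east corner, it is an anti-diagonal cell of such a block, and some matrix has $m_{ij}\geq2$ and a positive entry in the other anti-diagonal cell. So every such $(i,j)$ is one of these two corners. If both corners occurred, the north-east corner would occur as well. Hence the triple is parallel.

{\em Type $I_2(m)$.} Let $S=\{s,t\}$ and $I=\{s\}$. Among shortest representatives, $ts$ covers $e$ if $J=\{t\}$, and $tst$ covers $t$ if $J=\{s\}$. So $\ell_-$ is not admissible.

{\em Type $D_m$.} Each of $I$ and $J$ contains exactly one of the two vertices exchanged by $*$. The subdiagram of type $D_4$ therefore carries a proper triple. This contradicts (R2), since type $D_4$ has been excluded.

{\em Type $E_6$.} Number the vertices so that $s_1,s_3,s_4,s_5,s_6$ is a path. By (R2), neither $S\setminus\{s_1\}$ nor $S\setminus\{s_6\}$, both of type $D_5$, carries a proper triple. So one of $I,J$ is $\{s_1\}$ or its complement, and the other is $\{s_6\}$ or its complement. The triple on $S\setminus\{s_2\}$ must be parallel. Up to symmetry, $I=\{s_1\}$ and $J=S\setminus\{s_6\}$. As at the end of the proof of Lemma~\ref{l41}, $k$ vanishes on the double coset of $x=s_3s_4s_5s_6$. Let $t$ be the reflection in the highest root. It is obtained from $s_3s_4s_5s_6s_5s_4s_3$ by length-increasing conjugations by simple reflections, so $t>x$. It commutes with $s_1\in I\cap J$, so $k=1$ on its double coset. This contradicts (R1) and proves (i).

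For finite $\W$, claim (ii) follows from (i) and (R3). Let $\W$ be infinite and $\ell_+$ admissible. If $k=0$, then $\ell_-$ is admissible, which contradicts Lemma~\ref{l41}. So $k_p>0$ for some $p$. Let $Z$ be the set of all $w$ such that $\W_I\cap w\W_Jw^{-1}$ contains a reflection. It is a finite union of left cosets of centralizers of reflections, and by (R1) it contains every $w\geq p_-$. For any $w\in\W$, the Demazure product of $p_-$ and $w$ lies above $p_-$ and has the form $yw$ with $y\leq p_-$. Hence $\W=\bigcup_{y\leq p_-}y^{-1}Z$.

If finitely many cosets of subgroups cover a group, then one of these subgroups has finite index \cite{Ne}. So some reflection has finitely many conjugates. But by \cite{Sp}, the $m$-th power of a reduced word of a Coxeter element is reduced for all $m$. Its inversions include $m$ different conjugates of each simple reflection. This contradiction completes the proof.
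\end{proof}

\section{Classification of the linear cases}\label{s5}

To allow for different graded lifts, take a function $f:D\to\Z$. We say that $(I,J)$ is {\em $f$-linear} if, for all $p$ and $q$, each term of $F_p$ indexed by $q_+$ has level $f(q)-f(p)$. For $f=0$ this means that all $F_p$ are linear. The {\em components} of $(S,I,J)$ are its restrictions to the connected components of $S$.

\begin{theorem}\label{t51}
\begin{enumerate}[(i)]
\item All $F_p$, $p\in D$, are linear if and only if every proper component of $(S,I,J)$ is opposite.
\item Let $\W$ be finite. Then $(I,J)$ is $k$-linear if and only if every proper component is parallel and one of its two subsets omits only one vertex.
\item Let $\W$ be finite and irreducible of rank at least three. Then there is $s\in S$ such that $(\{s\},\{s\})$ is not $f$-linear for any $f$.
\end{enumerate}
\end{theorem}

Write $H_p=\sum_{q\leq p}g_{q,p}\uH_{q_+}$. By \eqref{e3}, the matrix $(g_{q,p})$ is inverse to $(h_{q_+,p_+})$. The first two lemmas give obstructions, and the next two give the positive cases.

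\begin{lemma}\label{l51}
If $(I,J)$ is $f$-linear, then $\ell_++f$ is admissible, and no $g_{q,p}$ has the form $v^{a+1}-v^{a-1}$.
\end{lemma}

\begin{proof}
A term $B_{q_+}(j)$ of $F_p$ lies in position $i=j-f(q)+f(p)$. So the coefficient of $v^j$ in $g_{q,p}$ is zero or has sign $(-1)^i$. This gives the second claim. Now let $j=\ell(p_+)-\ell(q_+)$. Since $h_{y,w}$ is monic of degree $\ell(w)-\ell(y)$, the coefficient of $v^j$ in $g_{q,p}$ is $\mu(q,p)$. This gives the sign condition. If $p$ covers $q$, this coefficient is non-zero, and $i=1$ by Proposition~\ref{p21}(ii).
\end{proof}

\begin{lemma}\label{l52}
Let $\W$ be finite and $a\geq2$. In each of the following cases some $g_{q,p}$ equals $v^{a+1}-v^{a-1}$:
\begin{enumerate}[(i)]
\item $S$ contains a path $s_1,\dots,s_a,t$ such that $M=\{s_1,\dots,s_a\}$ has type $A_a$, and $I=J=M\setminus\{s_a\}$;
\item $S$ has type $A_{n-1}$, $I=\{s_1,\dots,s_{a-1}\}$ and $J=\{s_1,\dots,s_{b-1}\}$, where $a\leq b\leq n-2$.
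\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), $\W_M$ consists of the two double cosets $\W_I$ and $p'=\W_Is_a\W_I$, so $H_{p'}=\uH_M-v^a\uH_I$. Let $p_-=ts_at$ and $q_+=w_It$. We have $K_p=K_{p'}$, and $t$ commutes with $I$. So \eqref{e3} gives
\begin{displaymath}
H_p=H_tH_{p'}H_t=H_t\uH_MH_t-v^a\left((v^{-1}-v)\uH_{q_+}+v^2\uH_I\right).
\end{displaymath}
By (L1), $\uH_{q_+}$ does not occur in $H_t\uH_MH_t$, because $\ba(q_+)=\ell(w_I)+1$ is smaller than $\ba(w_M)=\ell(w_I)+a$. The claim follows.

In case (ii) put $L=\{s_1,\dots,s_{a+1}\}$ and $L'=\{s_1,\dots,s_{b+1}\}$. The map $w\mapsto ww_Lw_{L'}$ identifies $\W_L$ with a Bruhat interval, and it preserves the polynomials $h$ by Corollary~\ref{c21}(ii). It also preserves left descents in $I$. The set $J$ consists of right descents of $ww_Lw_{L'}$ if and only if none of $s_3,\dots,s_{b+1}$ is a right descent of $ww_L$. This in turn means that $I$ consists of right descents of $w$. So the matrix $g$ of $(L,I,I)$ is the submatrix of the matrix $g$ of $(S,I,J)$ given by an interval of $D$. Now (i) applies.
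\end{proof}

\begin{lemma}\label{l53}
If $(S,I,J)$ is opposite, then all $F_p$ are linear.
\end{lemma}

\begin{proof}
We may assume that $I=\{s_1,\dots,s_{a-1}\}$ and $J=\{s_{n-b+1},\dots,s_{n-1}\}$. Write $x=p_-$ as the sequence $x(1),\dots,x(n)$, and call the values $1,\dots,a$ small. The small values appear in increasing order, and the last $b$ entries increase.

Suppose that $c$ of the first $n-b$ entries are not small. Let $y(1)<\dots<y(c)$ be their positions, and let $y(c+1)<\dots<y(n-b)$ be the remaining positions up to $n-b$. Put $y(i)=i$ for $i>n-b$. Then $u=xy$ has length $\ell(x)+\ell(y)$, and it has the values $1,\dots,a$ in the positions $c+1,\dots,c+a$. So $u$ is the shortest element of $\W_Iu=u\W_{I'}$, where $I'=\{s_{c+1},\dots,s_{c+a-1}\}$. Since $y$ commutes with $J$, Corollary~\ref{c21}(i) gives
\begin{displaymath}
[K_p]F_p\cong B_IF_uE_{y^{-1}}B_J\cong F_uB_{I'}B_JE_{y^{-1}}\cong[I'\cap J]F_uB_wE_{y^{-1}},
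\end{displaymath}
where $w$ is the longest element of $\W_{I'}\W_J$. The group $\W_{I'\cap J}$ is conjugate to $\W_{K_p}$, so the two polynomials are equal.

Put $L=\{s_{c+1},\dots,s_{n-1}\}$. Then $w\in\W_L$, and $y^{-1}$ is shortest in $\W_Ly^{-1}$ because $y(c+1)<\dots<y(n)$. By Corollary~\ref{c21}(ii), $B_wE_{y^{-1}}$ is linear. Hence $\reg F_p\leq0$ by \eqref{e1}, and $F_p$ is linear by Lemma~\ref{l22}.
\end{proof}

\begin{lemma}\label{l54}
In type $A_{n-1}$ let $I=\{s_1,\dots,s_{a-1}\}$, where $2\leq a\leq n-1$, and $J=\{s_1,\dots,s_{n-2}\}$. Then $(I,J)$ is $k$-linear.
\end{lemma}

\begin{proof}
The cosets $c_i=\{w:w(n)=n-i\}$, $0\leq i<n$, form the chain $D(\varnothing,J)$. Their longest elements $z_i$ satisfy $h_{z_i,z_j}=v^{j-i}$ for $i\leq j$, this being the case of projective space. For $i>0$ the complex $F_{c_i}$ is linear by \eqref{e7}, and its class is $\uH_{z_i}-v\uH_{z_{i-1}}$. So it has the form $B_{z_i}\to B_{z_{i-1}}(1)$.

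The elements of $D(I,J)$ are $c_0,\dots,c_{n-a-1}$, on which $k=\binom{a}{2}$, and the union $p$ of the remaining $c_i$, for which $k_p=\binom{a-1}{2}$. Composing the differentials above, we get a map $B_{z_{n-1}}\to B_{z_{n-a-1}}(a)$. Its cone lies in $\cK(p)$ by the octahedral axiom, so this two-term complex is $F_p$. Its second term has level $a-1=\binom{a}{2}-\binom{a-1}{2}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t51}]
By Proposition~\ref{p21}(i), $F_p$ is the product of the corresponding complexes for the components. This product is minimal, and both the levels and the function $k$ are additive. Since (S1)--(S3) persist for parabolic subgroups, we may assume that $S$ is connected.

If $I$ or $J$ is empty, then $k=0$ and all $F_p$ are linear by \eqref{e7}. If $I$ or $J$ equals $S$, then there is one double coset and $F_p=B_{w_0}$. So let the triple be proper.

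Claim (i) follows from Lemma~\ref{l51}, Theorem~\ref{t41}(ii) and Lemma~\ref{l53}. By \eqref{e2}, $\ell_++k$ differs from $\ell_-$ by a constant. So a $k$-linear triple is parallel by Lemma~\ref{l51} and Theorem~\ref{t41}(i). Up to the diagram automorphism and the exchange of left and right, every parallel triple is covered by Lemma~\ref{l52}(ii) or by Lemma~\ref{l54}. This proves (ii). Finally, every connected graph of finite type with at least three vertices contains a path as in Lemma~\ref{l52}(i) with $a=2$. This proves (iii).
\end{proof}

\section{Standard modules in the singular blocks of $\OO$}\label{s6}

We return to the setting of Section~\ref{s1}. Put
\begin{displaymath}
\widehat{T}(p)=T_{\ttC}(p)\langle\ell(w_I)-k_p\rangle,\qquad
\widehat{\Delta}(p)=\Delta_{\ttC}(p)\langle\ell(w_I)-k_p\rangle.
\end{displaymath}
We will see that $\widehat{T}(p)$ is the self-dual graded lift. If $\bfG$ or $\bfH$ is trivial, the shift does not depend on $p$, so the two choices of lifts give the same notion of linearity.

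\begin{theorem}\label{t61}
Let $\bfG$ and $\bfH$ be arbitrary parabolic subgroups and let $p\in D$.
\begin{enumerate}[(i)]
\item If $\widehat{T}(q)\langle j\rangle$ occurs in position $i$ of the minimal tilting coresolution of $\widehat{\Delta}(p)$, then $j\geq i$. The largest value $\delta(p)$ of $j-i$ satisfies
\begin{displaymath}
n_p-\ba(p_+)\leq\delta(p)\leq r(p)=n_p-\min_{q\leq p}\ba(q_+).
\end{displaymath}
\item If $P_{\ttC}(q)\langle-j\rangle$ occurs in position $-i$ of the minimal projective resolution of $\Delta_{\ttC}(p)$, then $0\leq j-i\leq r(p)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t62}
\begin{enumerate}[(i)]
\item All $\Delta_{\ttC}(p)$ have linear tilting coresolutions with respect to the lifts $T_{\ttC}(q)$, as conjectured in \cite{Ma1}, if and only if every proper component of $(S,I,J)$ is opposite and one of its two subsets omits only one vertex.
\item All $\widehat{\Delta}(p)$ have linear tilting coresolutions with respect to the self-dual lifts if and only if every proper component is parallel.
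\item All $\Delta_{\ttC}(p)$ have linear projective resolutions if and only if every proper component is opposite.
\item If $\fg$ is simple of rank at least three, then there are $\bfG$ and $\bfH$ of order two for which no choice of graded lifts makes the tilting coresolutions of all standard modules linear.
\end{enumerate}
\end{theorem}

Both theorems come from the following comparison.

\begin{proposition}\label{p61}
\begin{enumerate}[(i)]
\item The minimal projective resolution of $\Delta_{\ttC}(p)$ has one summand $P_{\ttC}(q)\langle-j\rangle$ in position $-i$ for each term $B_{q_+}(j)$ of $F_p$ in position $i$.
\item The modules $\widehat{T}(q)$ are self-dual. The minimal tilting coresolution of $\widehat{\Delta}(p)$ has one summand $\widehat{T}(q)\langle j\rangle$ in position $i$ for each term $B_{(w_0q)_+}(j)$ of $F_{w_0p}$ in position $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
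Denote the projective, Verma and self-dual tilting $\ttA$-modules by $P(w)$, $\Delta(w)$ and $T(w)$, so that $P(e)=\Delta(e)$. For $\ttA_{\bfG}$ we add the subscript $\bfG$ and take $w$ longest in $w\bfG$.

Soergel bimodules act on graded $\ttA$-modules from the right by projective functors, with $(1)$ acting as $\langle1\rangle$, see \cite{So1,St}. We have $\Delta(e)B_w\cong P(w)$ and $\Delta(w_0)B_w\cong T(w_0w)$. For $ws>w$, the adjunction map $\Delta(w)\langle-1\rangle\to\Delta(w)B_s$ is injective with cokernel $\Delta(ws)$. So $\Delta(e)E_w\cong\Delta(w)$ in the derived category.

Let $\theta$ be the graded translation out of the $\bfG$-wall, see \cite[Section~4]{Ma1}. It is exact and faithful. It sends $\Delta_{\bfG}(w)$ to a module with a Verma flag indexed by $w\bfG$, and it can be normalized so that
\begin{equation}\label{e9}
\theta P_{\bfG}(w)\cong P(w),\qquad\theta T_{\bfG}(w)\cong T(ww_J)\langle-\ell(w_J)\rangle.
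\end{equation}
In particular, $\theta$ preserves minimal projective resolutions and minimal tilting coresolutions.

Let $M(p)$ be the quotient of $P_{\bfG}(p_+)$ by the part of its Verma flag indexed by $\partial p$. Then $\theta M(p)$ is a quotient of $P(p_+)$ with a Verma flag indexed by $p$, and the kernel has a Verma flag indexed by $\partial p$. Acting on $\Delta(e)$ by the dual of \eqref{e4}, for $X=B_{p_+}$, we get a second triangle with middle term $P(p_+)$. Its outer terms are also generated by Verma modules indexed by $\partial p$ and by $p$, respectively. Such a triangle is unique, because $\Ext^*(\Delta(y),\Delta(z))=0$ unless $z\leq y$. Using also Corollary~\ref{c21}(iii), we conclude that
\begin{displaymath}
\theta M(p)\cong\Delta(e)E_p,\qquad\theta M(p)\langle n_p\rangle\cong\Delta(w_0)F_{w_0p}.
\end{displaymath}
The right-hand sides are minimal complexes of projective and of tilting modules, respectively. Put $T_q=T_{\bfG}(q_-w_J)$. By \eqref{e9} and \eqref{e2}, the descriptions in (i) and (ii) hold over $\ttA_{\bfG}$, with $M(p)$, $P_{\bfG}(q_+)$ and $T_q$ in place of $\Delta_{\ttC}(p)$, $P_{\ttC}(q)$ and $\widehat{T}(q)$.

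It remains to apply the exact functor $X\mapsto\ttq X$. It preserves $\Ext^*(X,Y)$ whenever $X$ lies in the triangulated category generated by the shifts of all $P_{\bfG}(q_+)$. This category contains every $M(p)$. By downward induction on $p$, using the coresolutions, it also contains every $T_p$.

The module $\ttq M(p)$ is the quotient of $P_{\ttC}(p)$ by the image of a sum of projectives indexed by elements $q<p$, and all its composition factors are indexed by elements $q\geq p$. So it is $\Delta_{\ttC}(p)$. The module $\ttq T_p$ is indecomposable and self-dual, and $\Ext^{>0}(\Delta_{\ttC}(q),\ttq T_p)=0$ for all $q$. Modules with a standard filtration are closed under kernels of epimorphisms \cite{AHLU}. So the same induction shows that $\ttq T_p/\widehat{\Delta}(p)$ has a standard filtration. Hence $\ttq T_p\cong\widehat{T}(p)$, and both claims follow.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t61} and~\ref{t62}]
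Theorem~\ref{t61} follows from Proposition~\ref{p61} and Theorem~\ref{t31}. Theorem~\ref{t62}(iii) follows from Proposition~\ref{p61}(i) and Theorem~\ref{t51}(i).

Any choice of graded lifts has the form $\widehat{T}(q)\langle f(w_0q)\rangle$ for a function $f$ on $D(I^*,J)$. By Proposition~\ref{p61}(ii), it makes all the coresolutions linear if and only if $(I^*,J)$ is $f$-linear. The lifts $T_{\ttC}(q)$ correspond to $f=k-\ell(w_I)$, and the self-dual lifts to $f=0$. In type $A$ the involution $*$ exchanges initial and final subsets. So the remaining claims follow from Theorem~\ref{t51}.
\end{proof}

The duality gives the corresponding statements for cotilting resolutions and injective coresolutions of costandard modules.

\begin{remark}
The smallest counterexample to the conjecture is $\fg=\mathfrak{sl}_3$ with $\bfG=\bfH$ of order two. Here $D=\{p<q\}$, and the minimal coresolution is
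\begin{displaymath}
0\to\Delta_{\ttC}(p)\to T_{\ttC}(p)\to T_{\ttC}(q)\langle2\rangle\to0.
\end{displaymath}
The proof of Lemma~\ref{l54} shows that $\delta(p)$ is unbounded as the rank grows.
\end{remark}

\begin{remark}
We do not determine $\delta(p)$ in general when the two bounds in Theorem~\ref{t61} differ, and we have no analogue of the lower bound for infinite Coxeter groups. We also do not classify the $f$-linear pairs for arbitrary functions $f$.
\end{remark}

\end{document}
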